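\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Ricci-flat metrics on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

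\begin{abstract}
A homogeneous Riemannian manifold with zero Ricci tensor is flat. We show that in indefinite signature this fails even on compact simple Lie groups: for infinitely many $N$, including $N=640$, the group $\SO(N)$ has left-invariant Ricci-flat metrics. They come in families of arbitrarily large dimension.

The metrics descend to a finite quotient $\SO(N)/H$ whose isotropy summands are pairwise inequivalent. The algebraic Einstein equations of this space therefore have infinitely many real solutions of unit volume. This disproves the finiteness conjecture of B\"ohm, Wang and Ziller in its stated form, which concerns all real solutions. It does not decide whether the positive solutions are finite in number.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C30, 53C50, 22E46}
\renewcommand{\thefootnote}{\arabic{footnote}}

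\section*{Introduction}
On a compact homogeneous space $G/H$, the Einstein condition for an invariant metric is a system of algebraic equations. Suppose that the isotropy representation is a sum of pairwise inequivalent irreducible modules, of dimensions $d_1,\dotsc,d_\ell$. An invariant metric is then given by one number $x_i$ for each module. The eigenvalues $r_i(x)$ of the Ricci operator are Laurent polynomials, and the Einstein equations at unit volume read
\begin{equation}\label{eqn:einstein}
r_1(x)=\dots=r_\ell(x),\qquad x_1^{d_1}\dotsm x_\ell^{d_\ell}=1.
\end{equation}
B\"ohm, Wang and Ziller conjectured that these equations have only finitely many real solutions (\cite{BWZ}; see also \cite[Section 2]{Jablonski}). Newton polytopes give bounds on the number of isolated complex solutions, together with sufficient conditions for finiteness (\cite{Graev,BettiolFriedman}).

Positive solutions of \eqref{eqn:einstein} are Riemannian metrics, and solutions with mixed signs are indefinite metrics. In the Riemannian case the Einstein constant is positive whenever $G$ is semisimple; more generally, a homogeneous Ricci-flat Riemannian manifold is flat (\cite{AlekseevskiiKimelfeld}).

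\smallskip
In indefinite signature, nonflat Ricci-flat metrics are plentiful on nilpotent and solvable Lie groups (\cite{ContidelBarcoRossi,Conti,ContiRossi:Nilsolitons}). On a compact simple group the Ricci tensor contains the Killing form, which is definite and has to be cancelled in every direction. Indefinite Einstein metrics with nonzero scalar curvature on simple groups are studied in \cite{GibbonsLuPope,DerdzinskiGal}. For zero Ricci curvature, the results we know are negative: compact homogeneous Ricci-flat Lorentzian manifolds are flat in dimension at most six, and in particular $\mathrm{SU}(2)\times\mathrm{SU}(2)$ has no left-invariant Ricci-flat Lorentzian metric (\cite{Lorentzian}). To our knowledge, it has been open whether any compact simple Lie group has a left-invariant Ricci-flat metric of any signature. A count of parameters speaks against it, since $\ric=0$ has as many equations as unknowns and is invariant under scaling.

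In this paper we construct such metrics. One step resembles a result of Conti and Rossi \cite{ContiRossi:Nilsolitons}. They show that, on an extension $\mathfrak g\rtimes\mathfrak a$ by self-adjoint derivations, the Ricci tensor along $\mathfrak a$ is a trace form. In indefinite signature this form can vanish identically, and then the metric on $\mathfrak a$ drops out of its own equation (\cite[Theorem 3.9, Proposition 4.14]{ContiRossi:Nilsolitons}). We produce the same effect inside $\so(N)$. On a large subspace we make the relevant trace forms vanish, so that the metric there becomes a free parameter, and we use this freedom to cancel the Killing form. We obtain the following results.
\begin{itemize}
\item For a class of metrics on $\so(N)$, the Ricci-flat condition reduces to equations on a pair of small symmetric matrices (Proposition~\ref{prop:averages}). Conversely, under a spanning hypothesis, a solution of the reduced problem can be lifted to a Ricci-flat metric (Theorem~\ref{thm:lift}).
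\item The reduced problem has an explicit solution of size $10$ (Example~\ref{ex:seed}). Hence $\SO(N)$ has left-invariant Ricci-flat metrics for infinitely many $N$, depending on arbitrarily many parameters up to scale (Theorem~\ref{thm:main}). The same holds for some noncompact real forms (Corollary~\ref{cor:realforms}).
\item These metrics are invariant under a finite subgroup $H\subset\SO(N)$ which acts on $\so(N)$ without multiplicities. Thus \eqref{eqn:einstein} has infinitely many real solutions on $\SO(N)/H$ (Theorem~\ref{thm:finiteness}).
\end{itemize}
The scope of the last result should be kept in mind. Our solutions are indefinite, their Einstein constant is zero, and $H$ is disconnected. They say nothing about positive solutions, nor about the version of the conjecture in \cite{BettiolFriedman}, where the Einstein constant is normalized to be one.

Two ingredients are borrowed. We pair basis vectors in such a way that nonzero brackets are never paired with each other, as in the arrow-breaking involutions of \cite{ContidelBarcoRossi}. We also use linear forms over a finite field to obtain exact pairwise independence, a standard device in the theory of orthogonal arrays (\cite{HedayatSloaneStufken}).

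\section{Tetrad metrics and the Ricci tensor}\label{sec:ricci}
Let $\Omega$ be a set with $N\geq3$ elements, and let $\{e_i\}$ be the standard basis of $\R^\Omega$. The matrices $E_{ij}=e_ie_j^T-e_je_i^T$, one for each pair $\{i,j\}$, form a basis of $\so(N)$ which is orthonormal for $Q(Y,Z)=-\frac12\tr(YZ)$. We have $[E_{ij},E_{jk}]=E_{ik}$ for distinct $i,j,k$, and disjoint pairs give commuting matrices. The Killing form is $B=-2(N-2)Q$.

We identify symmetric bilinear forms with self-adjoint operators by means of $Q$. A metric is then an invertible self-adjoint operator $g$, with $\langle Y,Z\rangle=Q(gY,Z)$. Given self-adjoint operators $S,T$, Hamilton's product $S\#T$ (see \cite{Hamilton}) is the self-adjoint operator defined by
\[Q((S\#T)Y,Z)=-\tfrac12\tr(\ad Y\circ S\circ\ad Z\circ T).\]
It is symmetric in $S$ and $T$. Relative to any $Q$-orthonormal basis $\{Y_\alpha\}$,
\begin{equation}\label{eqn:sharp}
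S\#T=\frac12\sum_{\alpha,\beta}[SY_\alpha,TY_\beta]\otimes[Y_\alpha,Y_\beta].
\end{equation}

\begin{lemma}\label{lemma:ricci}
The Ricci tensor of a metric $g$ on $\so(N)$, with inverse $h$, satisfies
\[2\ric=g(h\#h)g-2\,g\#h+2(N-2)\id.\]
\end{lemma}
\begin{proof}
On a unimodular Lie algebra with a metric of any signature one has
\[2\ric(Y,Z)=\langle dY^\flat,dZ^\flat\rangle-\langle\ad Y,\ad Z\rangle-B(Y,Z);\]
see \cite[Lemma 1.1]{ContiRossi:Einstein}. The adjoint of $\ad Z$ relative to $g$ is $-h\circ\ad Z\circ g$, so $\langle\ad Y,\ad Z\rangle=2Q((g\#h)Y,Z)$. Since $dY^\flat=-Q([gY,\cdot\,],\cdot\,)$, we also have
\[\langle dY^\flat,dZ^\flat\rangle=-\tfrac12\tr\bigl(\ad(gY)\circ h\circ\ad(gZ)\circ h\bigr)=Q((h\#h)gY,gZ).\qedhere\]
\end{proof}

Fix a family of four-element subsets of $\Omega$, called \emph{tetrads}, any two of which have at most one point in common. A pair is \emph{inner} if it lies in a tetrad, and \emph{outer} otherwise. Each inner pair has a \emph{complementary pair} in its tetrad.

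Orient each tetrad $C$, i.e.\ order its elements as $1,2,3,4$ up to an even permutation. The subalgebra $\so(C)\cong\so(4)$ has the orthonormal basis
\[Y_1^\pm=\frac{E_{12}\pm E_{34}}{\sqrt2},\qquad Y_2^\pm=\frac{E_{13}\pm E_{42}}{\sqrt2},\qquad Y_3^\pm=\frac{E_{14}\pm E_{23}}{\sqrt2}.\]
The two choices of sign give two commuting ideals. In each ideal, the bracket of two basis vectors is $\pm\sqrt2$ times the third. The index of $Y_s^\pm$ labels the three partitions of $C$ into complementary pairs. For $c=(c_1,c_2,c_3)$, let $T_C(c)$ be the operator with
\[T_C(c)Y_s^\pm=\pm c_sY_s^\pm\]
which vanishes on $\so(C)^\perp$. It maps each $E_{ij}$ in $\so(C)$ to a multiple of the matrix of the complementary pair.

A symmetric $N\times N$ matrix $X=(x_{ij})$ determines the diagonal operator $\widehat X$ on $\so(N)$ with $\widehat XE_{ij}=x_{ij}E_{ij}$.

\begin{definition}
A \emph{tetrad metric} is a metric of the form
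\[g=\widehat X+\sum_CT_C(c^C),\]
where each $c^C$ is a triple of positive numbers, and $x_{ij}$ is nonzero on outer pairs and zero on inner pairs and on the diagonal.
\end{definition}

Let $U$ be the matrix with $u_{ij}=1/x_{ij}$ on outer pairs and zero elsewhere. The inverse of $g$ is $h=\widehat U+\sum_CT_C(1/c^C)$, where the triples are inverted entrywise. Writing $J$ for a matrix with all entries equal to one, set
\[P=U^2,\qquad R=XU+UX-2(N-2)J.\]

\begin{proposition}\label{prop:ricci}
The Ricci tensor of a tetrad metric is diagonal in the basis $\{E_{ij}\}$. On an outer pair,
\begin{equation}\label{eqn:outer}
2\ric(E_{ij},E_{ij})=x_{ij}^2P_{ij}-R_{ij}.
\end{equation}
If $\{i,j\},\{k,l\}$ is the first partition of a tetrad $C$, and $c=c^C$, then
\begin{equation}\label{eqn:inner}
2\ric(E_{ij},E_{ij})=c_1^2P_{kl}-R_{ij}+2\,\frac{c_1^2-c_2^2-c_3^2}{c_2c_3},
\end{equation}
and similarly for the other two partitions.
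\end{proposition}
\begin{proof}
We expand the formula of Lemma~\ref{lemma:ricci}, computing four kinds of products with \eqref{eqn:sharp}.

If $X,X'$ are symmetric with zero diagonal, then $\widehat X\#\widehat{X'}$ is diagonal. Its entry at $\{i,j\}$ is $\frac12\sum_k(x_{ik}x'_{kj}+x'_{ik}x_{kj})$.

If $X$ is supported on outer pairs, then $\widehat X\#T_C(c)=0$. Indeed, a nonzero term in \eqref{eqn:sharp} would require an outer pair which meets both a pair in $C$ and its complement. Such a pair is contained in $C$, so it is not outer.

If $C\neq C'$, then $T_C(c)\#T_{C'}(c')=0$. Here a nonzero term would require a pair in $C$ and a pair in $C'$ which meet, and whose complements also meet. This gives two points of $C\cap C'$.

Finally, using the basis $Y_s^\pm$, we see that $T_C(c)\#T_C(c')$ vanishes on $\so(C)^\perp$ and acts on the plane spanned by $Y_1^+,Y_1^-$ as the scalar $c_2c_3'+c_3c_2'$, and similarly on the other two planes.

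Thus $h\#h$ and $2\,g\#h-2(N-2)\id$ are diagonal. On an outer pair their entries are $P_{ij}$ and $R_{ij}$. On a pair in the first partition of $C$ they are
\[P_{ij}+\frac2{c_2c_3},\qquad R_{ij}+2\Bigl(\frac{c_2}{c_3}+\frac{c_3}{c_2}\Bigr).\]
Since $gE_{ij}=x_{ij}E_{ij}$ in the first case and $gE_{ij}=\pm c_1E_{kl}$ in the second, the statement follows.
\end{proof}

\begin{example}
If there are no tetrads and $X=J-\id$, then $g$ is the bi-invariant metric $Q$. For $i\neq j$ we have $P_{ij}=N-2$ and $R_{ij}=0$, and we recover $\ric=-\frac14B$.
\end{example}

\begin{remark}
If $P_{ij}=R_{ij}=0$, then \eqref{eqn:outer} vanishes regardless of the value of $x_{ij}$. This is the counterpart of the vanishing trace form in \cite[Proposition 4.14]{ContiRossi:Nilsolitons}. It cannot happen for a positive definite diagonal metric, where $P_{ij}>0$.
\end{remark}

The parameters $c^C$ do not appear in \eqref{eqn:outer}, nor in the equations of any other tetrad. They can therefore be chosen last.

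\begin{lemma}\label{lemma:tetrad}
Let $C$ be a tetrad. Suppose that $P$ and $R$ are positive on the pairs in $C$, and that each of them takes equal values on complementary pairs. Then there is a unique positive triple $c^C$ for which the Ricci tensor vanishes on $\so(C)$. It depends smoothly on the entries of $P$ and $R$.
\end{lemma}
\begin{proof}
Let $P_s,R_s$ be the values on the $s$-th partition, and consider
\[\Phi(c)=\sum_{s=1}^3\Bigl(P_sc_s+\frac{R_s}{c_s}\Bigr)+2\Bigl(\frac{c_1}{c_2c_3}+\frac{c_2}{c_1c_3}+\frac{c_3}{c_1c_2}\Bigr).\]
The right-hand side of \eqref{eqn:inner} equals $c_1^2\,\partial\Phi/\partial c_1$. As a function of the variables $\log c_s$, $\Phi$ is proper and has positive definite Hessian. Hence it has exactly one critical point, which is nondegenerate.
\end{proof}

\section{From metrics to pairs of matrices}\label{sec:averages}
In this section we choose the tetrads and the matrix $X$ so that, on outer pairs, $P$ and $R$ depend only on a few averages.

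Let $V=\F_4^m$ and $n=4^m$, and fix linear forms $l_1,\dotsc,l_r\in V^*$, any two of which are linearly independent over $\F_4$. Take
\[\Omega=\{1,\dotsc,r\}\times V,\qquad N=rn,\qquad \kappa=\frac{2(N-2)}{n}.\]
We call the subsets $\{a\}\times V$ \emph{blocks}. The tetrads are the affine $\F_4$-lines in the blocks. Two points of $V$ lie on a unique line, so a pair is inner precisely when it lies in a block.

A translation which preserves a line acts on it as the identity or as a product of two transpositions. We can therefore orient the lines so that all translations preserve orientations, and we do so. The four points of a line have sum zero, so complementary pairs have the same difference.

\begin{definition}
A \emph{block metric} is a tetrad metric such that
\[x_{(a,v),(b,w)}=f_{ab}\bigl(l_b(v)+l_a(w)\bigr),\qquad a\neq b,\]
for some functions $f_{ab}=f_{ba}\colon\F_4\to\R\setminus\{0\}$. Its \emph{averages} are the symmetric $r\times r$ matrices $\xi,\eta$ with zero diagonal and
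\[\xi_{ab}=\frac14\sum_{z\in\F_4}f_{ab}(z),\qquad \eta_{ab}=\frac14\sum_{z\in\F_4}\frac1{f_{ab}(z)}.\]
\end{definition}

For functions $f,f'$ on $\F_4$, write $(f\star f')(s)=\frac14\sum_zf(z)f'(z+s)$. This product is commutative, as the characteristic is two.

\begin{proposition}\label{prop:averages}
Let $g$ be a block metric. If $i=(a,v)$ and $j=(b,w)$ with $a\neq b$, then
\begin{equation}\label{eqn:outeraverage}
P_{ij}=n(\eta^2)_{ab},\qquad R_{ij}=n\bigl((\xi\eta+\eta\xi)_{ab}-\kappa\bigr).
\end{equation}
If $i=(a,v)$ and $j=(a,v+\delta)$ with $\delta\neq0$, then
\begin{equation}\label{eqn:inneraverage}
\begin{aligned}
P_{ij}&=n\sum_{b\neq a}\Bigl(\frac1{f_{ab}}\star\frac1{f_{ab}}\Bigr)(l_b(\delta)),\\
R_{ij}&=2n\sum_{b\neq a}\Bigl(f_{ab}\star\frac1{f_{ab}}\Bigr)(l_b(\delta))-n\kappa.
\end{aligned}
\end{equation}
In particular, $P$ and $R$ take equal values on complementary pairs.
\end{proposition}
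\begin{proof}
The matrices $X$ and $U$ vanish within each block. For $a\neq b$ this gives
\[(XU)_{ij}=\sum_{e\neq a,b}\ \sum_{p\in V}\frac{f_{ae}(l_e(v)+l_a(p))}{f_{be}(l_e(w)+l_b(p))}.\]
The map $(l_a,l_b)\colon V\to\F_4^2$ is surjective, so it takes each value $n/16$ times. The sum over $p$ is therefore $n\,\xi_{ae}\eta_{eb}$. The products $UX$ and $U^2$ are computed in the same way. For \eqref{eqn:inneraverage}, sum over the points $(b,p)$ with $b\neq a$, and use that $l_a$ takes each value $n/4$ times.
\end{proof}

\begin{corollary}\label{cor:necessary}
If a block metric is Ricci-flat and $f_{ab}^2$ is not constant, then $(\eta^2)_{ab}=0$ and $(\xi\eta+\eta\xi)_{ab}=\kappa$.
\end{corollary}
\begin{proof}
By \eqref{eqn:outer} and \eqref{eqn:outeraverage}, $f_{ab}(z)^2(\eta^2)_{ab}=(\xi\eta+\eta\xi)_{ab}-\kappa$ for every $z$.
\end{proof}

At the other extreme, $f_{ab}$ may take two opposite values, each twice. Then $\xi_{ab}=\eta_{ab}=0$, and one can try to solve \eqref{eqn:outer} by adjusting $|f_{ab}|$. These two possibilities lead to the following definition, where $A$ plays the role of $\xi/\kappa$.

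\begin{definition}
A \emph{seed} of size $r$ is a pair $(\eta,A)$ of real symmetric $r\times r$ matrices with zero diagonal, such that each pair $a\neq b$ is of one of two kinds:
\begin{itemize}
\item \emph{free}: $(\eta^2)_{ab}=0$ and $(A\eta+\eta A)_{ab}=1$;
\item \emph{balanced}: $(\eta^2)_{ab}\neq0$ and $\eta_{ab}=A_{ab}=0$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:seed}
Choose three vectors $(p_i,q_i)\in\R^2$ of length $2$ and sum zero, with no coordinate equal to $\pm1$. Then
\[p_ip_j+q_iq_j=-2\quad(i\neq j),\qquad \sum p_i^2=\sum q_i^2=6,\qquad\sum p_iq_i=0.\]
Consider the matrices of size $6+4$
\[\eta=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad A=\begin{pmatrix}A_1&L\\L^T&A_2\end{pmatrix},\]
where
\[M=\begin{pmatrix}
1+p_1&1-p_1&1+q_1&1-q_1\\
1+p_2&1-p_2&1+q_2&1-q_2\\
1+p_3&1-p_3&1+q_3&1-q_3\\
-1&-1&-1&-1\\-1&-1&-1&-1\\-1&-1&-1&-1
\end{pmatrix},\quad
A_2=-\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix}.\]
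The matrix $A_1$ has $J-\id$ as its upper left $3\times3$ block and is zero elsewhere. The entries of $L$ are $\frac18$ in the first three rows and $-\frac1{24}$ in the last three. We check that $(\eta,A)$ is a seed, viewing the ten indices as the rows and columns of $M$.

\emph{A row and a column.} Here $\eta^2$ vanishes, and $A\eta+\eta A$ is given by $A_1M+MA_2$. For $i\leq3$, the first entry in row $i$ is $(2-p_i)-(1-p_i)=1$, and the other three entries are computed likewise. In the last three rows $A_1M$ is zero and $MA_2$ has entries $1$. So these $24$ pairs are free.

\emph{Two rows.} Here $\eta^2$ is given by $MM^T$, and $A\eta+\eta A$ by $LM^T+ML^T$. For two of the first three rows, the entries are $4+2(p_ip_j+q_iq_j)=0$ and $2\cdot\frac48=1$, so these three pairs are free. On the other pairs $MM^T$ equals $\pm4$ and $A_1$ vanishes, so they are balanced.

\emph{Two columns.} Here $\eta^2$ is given by $M^TM$, and $A\eta+\eta A$ by $L^TM+M^TL$. For the columns $\{1,2\}$ and $\{3,4\}$, the entries are $(3-6)+3=0$ and $2(\frac38+\frac3{24})=1$, so these two pairs are free. On the other pairs $M^TM$ equals $6$ and $A_2$ vanishes, so they are balanced.
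\end{example}

\begin{example}\label{ex:blowup}
Let $(\eta,A)$ be the seed of Example~\ref{ex:seed}, and let $J_k$ be the $k\times k$ matrix of ones. Then $(\eta\otimes J_k,\frac1kA\otimes J_k)$ is a seed of size $10k$. Indeed, $J_k^2=kJ_k$, so a pair lying over $\{a,b\}$ is of the same kind as $\{a,b\}$. Two indices lying over the same $a$ form a balanced pair, because $(\eta^2)_{aa}>0$.

The off-diagonal block of the second matrix has $24k^2$ entries. It only enters the linear conditions attached to free pairs of two rows or two columns, and there are $5k^2$ of those. Keeping everything else fixed, this block can therefore be varied in an affine space of dimension $19k^2$, and the result is still a seed.
\end{example}

\section{From pairs of matrices to Ricci-flat metrics}\label{sec:lift}
We now realize a seed by a block metric. If $(\eta,A)$ is a seed, then so is $(\eta,A+t\eta)$ for every $t$. Taking $t$ large will give the positivity required by Lemma~\ref{lemma:tetrad}.

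\begin{theorem}\label{thm:lift}
Let $(\eta,A)$ be a seed of size $r$. Let $l_1,\dotsc,l_r$ be pairwise independent linear forms on $V=\F_4^m$ such that, for each $a$,
\begin{equation}\label{eqn:span}
\{l_b\mid\eta_{ab}\neq0\}\ \text{spans}\ V^*.
\end{equation}
Then for all sufficiently large $t$ there is a Ricci-flat block metric on $\so(4^mr)$ with averages $\xi=\kappa A+t\eta$ and $\eta$. For fixed $\eta$, the lower bound on $t$ is uniform as $A$ varies in a bounded set.
\end{theorem}
\begin{proof}
We first define $f_{ab}$, by listing its values on the four elements of $\F_4$ in a fixed order. There are three cases.

\smallskip
(i) Suppose $\eta_{ab}\neq0$; the pair is then free. We have $\xi_{ab}\eta_{ab}\to+\infty$ as $t\to\infty$. For large $t$, let $\rho>1$ and $y$ be determined by
\[\frac{(\rho+3)(\rho^{-1}+3)}{16}=\xi_{ab}\eta_{ab},\qquad y=\frac{\rho^{-1}+3}{4\eta_{ab}},\]
and set $f_{ab}=(\rho y,y,y,y)$. Its averages are $\xi_{ab}$ and $\eta_{ab}$. Moreover $1/|y|\geq|\eta_{ab}|$, and $\rho\to\infty$ as $t\to\infty$.

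\smallskip
(ii) Suppose that the pair is free and $\eta_{ab}=0$, so that $\xi_{ab}=\kappa A_{ab}$. Let $y=t$ if $\xi_{ab}\geq0$ and $y=-t$ otherwise, and set
\[f_{ab}=\Bigl(\frac y{1-\epsilon},\frac y{1+\epsilon},-y,-y\Bigr),\qquad \epsilon=\sqrt{\frac{2|\xi_{ab}|}{t+2|\xi_{ab}|}}.\]
The mean of $1/f_{ab}$ is zero, and the mean of $f_{ab}$ is $y\epsilon^2/(2-2\epsilon^2)=\xi_{ab}$.

\smallskip
(iii) Suppose that the pair is balanced, so that $\xi_{ab}=\eta_{ab}=0$. For large $t$ there is $y>0$ with
\[y^2=\frac{(\xi\eta+\eta\xi)_{ab}-\kappa}{(\eta^2)_{ab}}=2t+\kappa\,\frac{(A\eta+\eta A)_{ab}-1}{(\eta^2)_{ab}}.\]
Set $f_{ab}=(y,y,-y,-y)$. Both averages are zero.

\smallskip
This defines a matrix $X$ with the required averages. On a free pair we have $(\eta^2)_{ab}=0$ and
\[(\xi\eta+\eta\xi)_{ab}=\kappa(A\eta+\eta A)_{ab}+2t(\eta^2)_{ab}=\kappa,\]
so $P_{ij}=R_{ij}=0$ by \eqref{eqn:outeraverage}. On a balanced pair, the choice of $y$ gives $x_{ij}^2P_{ij}=R_{ij}$. Hence \eqref{eqn:outer} vanishes on all outer pairs, whatever the triples $c^C$ are.

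It remains to show that $P$ and $R$ are positive on inner pairs. Fix $a$ and $\delta\neq0$, and consider the terms of \eqref{eqn:inneraverage}.

In cases (ii) and (iii), $1/f_{ab}$ tends to zero as $t\to\infty$, and the ratios between the values of $f_{ab}$ stay bounded. The contribution of such a $b$ to $P_{ij}$ therefore tends to zero, and its contribution to $R_{ij}$ is bounded.

In case (i), all values of $f_{ab}$ have the same sign, so every summand in the two products $\star$ is positive. For each $s\in\F_4$ there are at least two $z$ with $f_{ab}(z)=f_{ab}(z+s)=y$. If $s\neq0$, there is also a $z$ with $f_{ab}(z)/f_{ab}(z+s)=\rho$. Therefore
\[\Bigl(\frac1{f_{ab}}\star\frac1{f_{ab}}\Bigr)(s)\geq\frac{\eta_{ab}^2}2\quad\text{for all }s,\qquad \Bigl(f_{ab}\star\frac1{f_{ab}}\Bigr)(s)\geq\frac\rho4\quad\text{for }s\neq0.\]
By \eqref{eqn:span}, there is some $b$ with $\eta_{ab}\neq0$ and $l_b(\delta)\neq0$. It follows that
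\[\liminf_{t\to\infty}P_{ij}\geq\frac n2\sum_b\eta_{ab}^2>0,\qquad\lim_{t\to\infty}R_{ij}=+\infty.\]
There are finitely many choices of $a$ and $\delta$, and the estimates are uniform for bounded $A$. So for large $t$, Proposition~\ref{prop:averages} and Lemma~\ref{lemma:tetrad} provide triples $c^C$ for which \eqref{eqn:inner} vanishes on all inner pairs. By Proposition~\ref{prop:ricci}, the metric is Ricci-flat.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k,m$ be positive integers with $m\leq4k$ and $10k\leq(4^m-1)/3$, and let $N=10k\cdot4^m$. Then $\SO(N)$ has a family of pairwise nonproportional left-invariant Ricci-flat metrics, parametrized continuously by an open ball in $\R^{19k^2}$. They are block metrics relative to the same forms $l_a$, and none of them is flat.
\end{theorem}
\begin{proof}
Take the seeds of size $10k$ from Example~\ref{ex:blowup}. No entry of $M$ is zero. Hence \eqref{eqn:span} holds if the $6k$ forms attached to the rows span $V^*$, and so do the $4k$ forms attached to the columns.

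The hypotheses force $m\geq3$. Let $\alpha_1,\dotsc,\alpha_m$ be a basis of $V^*$, and let $\omega\in\F_4\setminus\F_2$. A second basis is
\[\alpha_1+\omega\alpha_2,\quad\alpha_1+\alpha_2,\quad\alpha_1+\alpha_3,\quad\dotsc,\quad\alpha_1+\alpha_m,\]
and these $2m$ forms are pairwise independent. Since $m\leq4k$, we can assign the first basis to rows and the second to columns. The projective space of $V^*$ has $(4^m-1)/3\geq10k$ points, so the remaining forms can be chosen to keep pairwise independence.

Now let $A$ vary in a ball in the affine space of Example~\ref{ex:blowup}, and apply Theorem~\ref{thm:lift} with one large value of $t$. The functions of type (ii) do not change. The other functions depend continuously on $A$, and so do the triples $c^C$ by Lemma~\ref{lemma:tetrad}. Multiplying a block metric by a constant divides $\eta$ by that constant. As $\eta\neq0$ is the same throughout the family, proportional members are equal. They then have the same $\xi$, hence the same $A$.

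Finally, a flat metric on the compact simply connected group $\mathrm{Spin}(N)$ would have a developing map, which would be a local diffeomorphism from a compact manifold to a vector space. This is impossible.
\end{proof}

\begin{example}
The choice $k=1$, $m=3$ gives a $19$-parameter family on $\SO(640)$. More generally, one can take any $m\geq3$ and $k=\lceil m/4\rceil$, so both $N$ and the number of parameters are unbounded.
\end{example}

Other real forms are reached by Wick rotation (see \cite{Helleland}).

\begin{corollary}\label{cor:realforms}
For $N$ and $m$ as in Theorem~\ref{thm:main}, the group $\SO(p,N-p)$ has a left-invariant Ricci-flat metric whenever $4^m$ divides $p$.
\end{corollary}
\begin{proof}
Consider the diagonal matrix equal to $-1$ on $p/4^m$ blocks and to $1$ on the others. Conjugation by it preserves every block metric, so its eigenspaces $\mathfrak k,\mathfrak p\subset\so(N)$ are orthogonal. The complex bilinear extension of the metric is then real on $\mathfrak k\oplus\sqrt{-1}\,\mathfrak p\cong\so(p,N-p)$. The formula for the Ricci tensor is compatible with complexification, so this restriction is Ricci-flat if the original metric is.
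\end{proof}

\section{Real solutions of the Einstein equations}\label{sec:finiteness}
Block metrics are not diagonal in the basis $\{E_{ij}\}$. Nevertheless, they have a finite group of symmetries which is large enough to place them in the setting of \eqref{eqn:einstein}. We keep the notation of Section~\ref{sec:averages}, with $m\geq2$.

Let $\Sigma$ be the group of diagonal matrices with entries $(-1)^{\varphi(i)}$, where $\varphi\colon\Omega\to\F_2$ has sum zero on every tetrad. For a symmetric bilinear form $\theta$ on $V^*$, let $\theta(l_a)\in V$ be the vector with $l(\theta(l_a))=\theta(l_a,l)$ for all $l\in V^*$. Let $\Theta$ be the group of the permutations
\[(a,v)\mapsto(a,v+\theta(l_a)),\]
viewed as matrices. Since $l_a\neq0$, every translation of a given block is induced by some element of $\Theta$.

The group $\Theta$ permutes the tetrads, so it normalizes $\Sigma$, and $H=\Sigma\rtimes\Theta$ is a finite $2$-group. It is contained in $\SO(N)$: each block is a disjoint union of tetrads, and a nonzero translation of a block is a product of $n/2$ transpositions, with $n/2$ even.

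\begin{lemma}\label{lemma:invariant}
Every block metric is invariant under $\operatorname{Ad}H$.
\end{lemma}
\begin{proof}
An element of $\Sigma$ multiplies $E_{ij}$ by $(-1)^{\varphi(i)+\varphi(j)}$. This sign is the same on complementary pairs, so $\Sigma$ commutes with $\widehat X$ and with each $T_C(c)$ in the adjoint representation.

An element of $\Theta$ changes $l_b(v)+l_a(w)$ by $\theta(l_a,l_b)+\theta(l_b,l_a)=0$, so it preserves $X$. It also preserves the orientations of the tetrads. It therefore preserves the metric as soon as the coefficient $c_s^C$ attached to a pair $\{(a,v),(a,v+\delta)\}$ depends only on $a$ and $\delta$. In this lemma and for the rest of the section, we include this condition in the term \emph{block metric}. The metrics of Theorems~\ref{thm:lift} and~\ref{thm:main} satisfy it, by \eqref{eqn:inneraverage} and the uniqueness in Lemma~\ref{lemma:tetrad}.
\end{proof}

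\begin{proposition}\label{prop:multiplicityfree}
Under $\operatorname{Ad}H$, the space $\so(N)$ is a sum of pairwise inequivalent irreducible modules, all of even dimension.
\end{proposition}
\begin{proof}
We first determine when $\Sigma$ acts on two of the $E_{ij}$ by the same character. Let $\Tr\colon\F_4\to\F_2$ be the trace. The following functions on one block, extended by zero, define elements of $\Sigma$: the constants, the $\F_2$-linear functions, and the functions $v\mapsto\Tr(\alpha(v)\beta(v))$ with $\alpha,\beta\in V^*$. Indeed, squaring is additive in $\F_4$, so each of them restricts to an $\F_2$-affine function on every line, and such a function has sum zero.

The constants separate outer pairs from inner pairs, and determine the two blocks met by an outer pair. The linear functions then determine its two points. For an inner pair $\{(a,v),(a,v+\delta)\}$, the linear functions determine $a$ and $\delta$. Now compare the pairs $\{v,v+\delta\}$ and $\{v+w,v+w+\delta\}$ in one block. The sum of $\Tr(\alpha\beta)$ over these four points is
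\[\Tr\bigl(\alpha(\delta)\beta(w)+\alpha(w)\beta(\delta)\bigr).\]
This vanishes for all $\alpha,\beta$ only if $w\in\F_4\delta$, that is, only if the two pairs are equal or complementary.

Thus the isotypic components of $\Sigma$ are the lines $\R E_{ij}$ of outer pairs, and the planes spanned by $E_{ij},E_{kl}$ for complementary pairs. Consider such a plane, with difference $\delta$, and an element of $\Theta$ which translates its block by $\omega\delta$, where $\omega\in\F_4\setminus\F_2$. This element has order two and exchanges $\R E_{ij}$ and $\R E_{kl}$. It acts on the plane as a reflection, with eigenvectors $E_{ij}\pm E_{kl}$.

An endomorphism of $\so(N)$ which commutes with $H$ must therefore be diagonal in the basis formed by the outer $E_{ij}$ and the vectors $E_{ij}\pm E_{kl}$. So the commutant of $H$ is commutative, and no irreducible module occurs twice.

Every isotypic component of $\Sigma$ is moved by some element of $\Theta$; for the planes this uses $m\geq2$. Hence there is no invariant line. Since $H$ is a $2$-group, the dimensions of its irreducible real modules are powers of two, and so those that occur are even.
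\end{proof}

\begin{theorem}\label{thm:finiteness}
Let $N=10k\cdot4^m$ be as in Theorem~\ref{thm:main}. There is a finite subgroup $H\subset\SO(N)$ such that the isotropy representation of $\SO(N)/H$ consists of pairwise inequivalent irreducible summands, and the Einstein equations \eqref{eqn:einstein} of $\SO(N)/H$ have a set of real solutions of dimension at least $19k^2$.
\end{theorem}
\begin{proof}
Let $H$ be the group defined above by the forms $l_a$ of Theorem~\ref{thm:main}. The isotropy representation is the adjoint action of $H$ on $\so(N)$, so the first claim is Proposition~\ref{prop:multiplicityfree}.

By Lemma~\ref{lemma:invariant}, the metrics of Theorem~\ref{thm:main} descend to invariant Ricci-flat metrics on $\SO(N)/H$. Each of them is a nonzero real multiple $x_iQ$ of $Q$ on the $i$-th summand. The Ricci operator is a rational function of the metric, so its eigenvalues are given by the same Laurent polynomials $r_i(x)$ in every signature. Hence $r_1(x)=\dots=r_\ell(x)=0$.

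The $d_i$ are even, so a unique positive rescaling gives $\prod x_i^{d_i}=1$. As the metrics are pairwise nonproportional, we obtain a continuous injective map from a ball in $\R^{19k^2}$ to the semialgebraic set of real solutions of \eqref{eqn:einstein}.
\end{proof}

\begin{remark}
The construction depends on the Einstein constant $\lambda$ being zero. For $\lambda\neq0$, the equation on an outer pair becomes $x_{ij}^2P_{ij}-R_{ij}=2\lambda x_{ij}$, which never holds identically in $x_{ij}$. It also needs many directions of both signs, since each tetrad carries a metric of signature $(3,3)$. In particular, it does not decide whether the flatness result of \cite{Lorentzian} extends to Lorentzian metrics in higher dimensions.
\end{remark}

\end{document}
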